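\documentclass[pre,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Sign of the Pearson Coefficient for Growing Trees with Nonlinear Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorogovtsev, Ferreira, Goltsev, and Mendes found that Pearson's degree correlation coefficient vanishes for infinite trees grown by linear preferential attachment, and asked which trees have this property. We obtain the coefficient for a general attachment kernel that produces no condensation. When the third moment of the degree distribution is finite, we prove that a convex kernel gives a positive coefficient and a concave kernel gives a negative one, unless the kernel is affine. In particular, trees grown with the kernel $k^\alpha$ are assortative for $\alpha<0$ and disassortative for $0<\alpha<1$. The proof rests on an exact identity for the stationary rate equations with any number $m$ of edges per new vertex. It splits the coefficient into a curvature term and $m-1$ times a positive term.
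\end{abstract}

\maketitle

The usual one-number summary of degree--degree correlations in a network is the Pearson coefficient \cite{Newman},
\begin{equation}
r=\frac{\langle jk\rangle_{\text{e}}-\langle k\rangle_{\text{e}}^2}{\sigma^2},
\qquad
\sigma^2=\langle k^2\rangle_{\text{e}}-\langle k\rangle_{\text{e}}^2 .
\label{def}
\end{equation}
Here $j$ and $k$ are the degrees at the two ends of a uniformly chosen edge, taken in random order. We call a network assortative if $r>0$ and disassortative if $r<0$.

Dorogovtsev, Ferreira, Goltsev, and Mendes \cite{DFGM} computed $r$ for infinite networks in which each new vertex attaches to $m$ older ones with probability proportional to $k+ma$. For trees, $m=1$, the result is zero for every $a$. When the third moment of the degree distribution diverges, a zero is expected because $\sigma^2$ diverges (see also Ref.~\cite{LH}). When this moment is finite, the zero comes from a cancellation in the numerator. Reference~\cite{DFGM} found the cancellation by computing moments, and left open which trees have $r=0$.

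That computation needs a linear kernel, as do the closed forms for the joint degree distribution in Refs.~\cite{KR,FR}. For nonlinear kernels, the degree distribution is known \cite{KR}, and Rudas, T\'oth, and Valk\'o \cite{RTV} described the local structure of the trees by a branching process. Local convergence, together with control of the third moment, is known to imply convergence of $r$ \cite{Kurauskas}. These results do not give the sign of the limit. The closest work on the sign that we know is by Onody and de Castro \cite{OC}. They concluded from simulations that the kernel $k^\alpha$ gives $r>0$ for all $\alpha<1$, without treating trees separately.

In this paper we show that for trees the sign of $r$ is fixed by the curvature of the kernel. The zero of Ref.~\cite{DFGM} is the boundary between an assortative class, the convex kernels, and a disassortative class, the concave ones. Within these two classes this answers the question of Ref.~\cite{DFGM} completely. It also shows that the conclusion of Ref.~\cite{OC} is reversed for trees with $0<\alpha<1$.

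\section{Main results}\label{results}

Each new vertex sends $m$ edges to older vertices. A vertex that has received $x$ edges has degree $k=m+x$. We say that it is in state $x$, and it is chosen with probability proportional to $f_x$. Trees are grown from a single edge, and $r(t)$ is the Pearson coefficient of the tree with $t$ vertices.

We allow a maximal degree: for some $K\le\infty$, we have $f_x>0$ if $x<K$ and $f_x=0$ if $x\ge K$. The kernel is \emph{convex}, \emph{concave}, or \emph{affine} if the differences $f_{x+1}-f_x$, $0\le x<K$, are nondecreasing, nonincreasing, or constant, respectively.

Throughout we assume the standard Malthusian condition (for $m=1$, see Ref.~\cite{RTV}), which excludes condensation:
\begin{equation}
m<\mu(z)<\infty\ \text{ for some } z>0,
\qquad
\mu(z)=\sum_{x\ge1}\prod_{i=0}^{x-1}\frac{f_i}{z+f_i}.
\label{M}
\end{equation}
Then $\mu(\lambda)=m$ has a unique root $\lambda>z$. Dividing the kernel by $\lambda$ does not change the model, so we take $\lambda=1$. Put
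\begin{equation}
q_x=\prod_{i=0}^{x-1}\frac{f_i}{1+f_i},
\qquad
p_x=\frac{q_x}{1+f_x}=q_x-q_{x+1},
\qquad
\varphi_x=\frac{1}{q_x}\sum_{y>x}q_y ,
\label{qp}
\end{equation}
where $\varphi_x$ is defined for $x\le K$. Thus $q_0=1$ and $\varphi_0=m$, and $\varphi_K=0$ if $K$ is finite. The stationary distribution of states is $p_x$, and its mean is $m$. We denote its variance by $V$, and the third moment of the degree by $M_3=\sum_x(m+x)^3p_x$.

Let $X_\tau$ be the birth chain that jumps from $x$ to $x+1$ at rate $f_x$, and let $\E_x$ denote expectation for the chain started at $x$. Define
\begin{align}
U_x(\tau)&=\E_x\,\varphi_{X_\tau},\label{U}\\
H(\tau)&=\frac12\sum_{x<K}\frac{q_x\varphi_x}{f_x}\,U_x(\tau),\label{H}\\
J(\tau)&=\frac12\sum_{x<K}q_x\bigl[\varphi_xU_{x+1}(\tau)-\varphi_{x+1}U_x(\tau)\bigr].\label{J}
\end{align}
The functions $U_0$ and $H$ are positive. For functions of $\tau$ we write $(A,B)=\int_0^\infty e^{-\tau}A(\tau)B(\tau)\,d\tau$ and $\|A\|^2=(A,A)$. Let $r_\infty$ be the Pearson coefficient of the stationary solution of the rate equations, Eq.~(\ref{ratee}) below. We prove three statements.

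\medskip\noindent
(A) \emph{For every $m$ and every kernel with $M_3<\infty$,}
\begin{equation}
\sigma^2r_\infty=\frac1m\Bigl(J,\;U_0+\frac{2H}{m+1}\Bigr)
+\frac{m-1}{4m^2}\Bigl[2m\|U_0\|^2+\frac{V^2}{m+1}\Bigr].
\label{main}
\end{equation}

\noindent
(B) \emph{Let $M_3<\infty$. If the kernel is affine, then $J\equiv0$. If it is convex and not affine, then $J(\tau)>0$ for all $\tau>0$. If it is concave and not affine, then $J(\tau)<0$ for all $\tau>0$.}

\medskip\noindent
(C) \emph{Let $m=1$. If $M_3<\infty$, then $r(t)\to r_\infty$ in probability. If $M_3=\infty$, then $r(t)\to0$ almost surely.}
\medskip

For trees the last term of Eq.~(\ref{main}) is absent. Hence, when $M_3<\infty$,
\begin{equation}
\lim_{t\to\infty}r(t)=\frac{(J,U_0+H)}{\sigma^2}\
\begin{cases}
>0, & f \text{ convex and not affine},\\
=0, & f \text{ affine},\\
<0, & f \text{ concave and not affine}.
\end{cases}
\label{sign}
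\end{equation}
\emph{So a tree grown with a convex or concave kernel has zero limiting Pearson coefficient if and only if the kernel is affine or $M_3=\infty$.} For a kernel of arbitrary shape, the limit is zero if and only if $M_3=\infty$ or $(J,U_0+H)=0$.

Every positive kernel with $f_x=o(x)$ satisfies our assumptions. Indeed, the products in Eq.~(\ref{M}) then decay faster than any power of $x$, and $\mu(z)\to\infty$ as $z\to0$. For trees with the kernel $k^\alpha$ we therefore get
\begin{equation}
\lim_{t\to\infty}r(t)\
\begin{cases}
>0, & \alpha<0,\\
=0, & \alpha=0\text{ or }\alpha=1,\\
<0, & 0<\alpha<1.
\end{cases}
\label{power}
\end{equation}
The uniform and Barab\'asi--Albert trees both have zero coefficient, yet every tree between them is strictly disassortative.

For $m>1$, statements (A) and (B) give $r_\infty>0$ for every convex kernel with $M_3<\infty$, including $k^\alpha$ with $\alpha\le0$. For such $m$ our result, like that of Ref.~\cite{DFGM}, concerns the stationary rate equations. We prove convergence of the random network itself only for trees.

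\section{Pearson coefficient of infinite networks}\label{infinite}

We first prove (A). In the stationary regime the total weight of a network of size $t$ is $mt$, so a vertex in state $x$ gains edges at rate $f_x/t$. Let $e_{xy}$ be the fraction of edges whose younger end is in state $x$ and whose older end is in state $y$. The stationary rate equations (compare Refs.~\cite{KR,DFGM}) are
\begin{align}
(1+f_x)p_x&=f_{x-1}p_{x-1}+\delta_{x0},\label{ratep}\\
(1+f_x+f_y)e_{xy}&=f_{x-1}e_{x-1,y}+f_{y-1}e_{x,y-1}+\delta_{x0}\,f_{y-1}p_{y-1}/m,\label{ratee}
\end{align}
with $f_{-1}=0$. They determine $p$ and $e$ recursively. The first is solved by Eq.~(\ref{qp}), and $f_{y-1}p_{y-1}=q_y$ for $y\ge1$. Thus $\sum_xf_xp_x=m$, in agreement with the assumed total weight.

We solve the second equation with the birth-chain representation used for trees in Ref.~\cite{RTV}. Take two independent chains $X_\tau$ and $Y_\tau$ with rates $f_x$, where $X_0=0$ and $\Pr(Y_0=y)=q_y/m$ for $y\ge1$. They do not explode. For $K=\infty$ this is because $q_x\to0$ implies
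\begin{equation}
\sum_x\frac1{1+f_x}=\infty .
\label{nonexp}
\end{equation}
Let $T$ be an independent exponential time of mean $1$, which plays the role of the age of the edge, and put $X=X_T$, $Y=Y_T$.

The pair of chains visits $(x,y)$ before time $T$ with probability $(1+f_x+f_y)\Pr(X=x,Y=y)$. It either starts there or enters from $(x-1,y)$ or $(x,y-1)$. This is Eq.~(\ref{ratee}), so $e_{xy}=\Pr(X=x,Y=y)$. A chain started at $z$ is at $y\ge z$ at time $T$ with probability $p_y/q_z$. Therefore
\begin{equation}
\Pr(X=x)=p_x,\qquad \Pr(X\ge x)=q_x,\qquad \Pr(Y=y)=yp_y/m .
\end{equation}
It follows that $\E X=m$ and $\E Y=m+V/m$. Since $M_3<\infty$, we have $\E Y^2<\infty$ and $0<\sigma^2<\infty$. The numerator in Eq.~(\ref{def}) is
\begin{equation}
\sigma^2r_\infty=\E XY-\frac{(\E X+\E Y)^2}{4}=\Cov(X,Y)-\frac{V^2}{4m^2}.
\label{num}
\end{equation}

\emph{The covariance.} The number $\varphi_x$ is the mean number of jumps before time $T$ of a chain started at $x$. Hence $U_x(\tau)=\E_x[X_{\tau+T}-X_\tau]$. Counting only the jumps after time $\tau$ on the event $T>\tau$ gives
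\begin{equation}
U_x(\tau)\le e^\tau\varphi_x .
\label{Ubound}
\end{equation}
Introduce
\begin{equation}
G(\tau)=\sum_{1\le y<K}q_yU_y(\tau)=m\,\E[Y_{\tau+T}-Y_\tau].
\end{equation}
Let $F_1(\tau)=\E X_\tau$ and $F_2(\tau)=\E Y_\tau$, and let
\[
\bar F_i(\tau)=\E F_i(\tau+T)=e^\tau\int_\tau^\infty e^{-u}F_i(u)\,du .
\]
The derivative of $\bar F_i$ is $D_i=\bar F_i-F_i$, so $D_1=U_0$ and $D_2=G/m$. Differentiation gives
\begin{equation}
\frac{d}{d\tau}\bigl[e^{-\tau}\bar F_i\bar F_j\bigr]=e^{-\tau}(D_iD_j-F_iF_j).
\label{iso}
\end{equation}
By Jensen's inequality, $\|F_1\|^2\le\E X^2$, $\|F_2\|^2\le\E Y^2$, and $e^{-\tau}\bar F_i(\tau)^2\le\int_\tau^\infty e^{-u}F_i(u)^2du\to0$. Integrating Eq.~(\ref{iso}) with $i=j$ shows that $\|U_0\|$ and $\|G\|$ are finite. Integrating it with $i\ne j$, and using the independence of $X$ and $Y$ given $T$, we obtain
\begin{equation}
\Cov(X,Y)=\Cov\bigl(F_1(T),F_2(T)\bigr)=\frac{(U_0,G)}{m}.
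\label{cov}
\end{equation}

\emph{Convergence of the series.} Put $Q_x=q_x\varphi_x=\sum_{y>x}q_y$. The sequence $q_x$ is nonincreasing, so
\begin{equation}
\sum_{x<K}Q_x\varphi_{x+1}
=\sum_{x<K}\sum_{y>x}\sum_{z>x+1}\frac{q_yq_z}{q_{x+1}}
\le\sum_{y,z\ge1}\min(y,z)\,q_{\max(y,z)}
=\sum_{n\ge1}n^2q_n\le\E X^3 .
\label{summ}
\end{equation}
Also $\sum_xQ_x=\sum_nnq_n<\infty$. Definition (\ref{qp}) gives $(1+f_x)\varphi_x=f_x(1+\varphi_{x+1})$, which we write as
\begin{equation}
g_x\equiv\frac{\varphi_x}{f_x}=1+\varphi_{x+1}-\varphi_x,\qquad x<K .
\label{g}
\end{equation}
In particular $\varphi_x\le1+\varphi_{x+1}$. By Eqs.~(\ref{Ubound}) and (\ref{summ}), the sums over $x<K$ of
\[
Q_xU_{x+1},\qquad Q_xU_x,\qquad q_x\varphi_{x+1}U_x,\qquad q_xU_x
\]
all converge uniformly on bounded intervals of $\tau$. This justifies the rearrangements and the termwise differentiation below.

\emph{Two linear relations.} Conditioning on the first jump gives the backward equation $\dot U_x=f_x(U_{x+1}-U_x)$. We differentiate Eq.~(\ref{H}) and sum by parts, using $Q_{x-1}-Q_x=q_x$ and $Q_0=m$:
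\begin{equation}
2\dot H=\sum_{x<K}Q_x(U_{x+1}-U_x)=G-mU_0 .
\label{Hdot}
\end{equation}
Next we insert Eq.~(\ref{g}) into Eq.~(\ref{H}) and add Eq.~(\ref{J}):
\begin{equation}
2(J+H)=\sum_{x<K}Q_x(U_{x+1}-U_x)+\sum_{x<K}q_xU_x=(G-mU_0)+(G+U_0).
\end{equation}
These two equations are equivalent to
\begin{equation}
G=J+H+\frac{m-1}{2}U_0,
\qquad
\frac{m+1}{2}U_0=J+H-2\dot H .
\label{two}
\end{equation}
At $\tau=0$ we have $J(0)=0$, $U_0(0)=m$, and
\[
G(0)=\sum_{n\ge1}(n-1)q_n=\tfrac12\E[X(X-1)]=\tfrac12(V+m^2-m).
\]
The first relation in Eq.~(\ref{two}) then gives $H(0)=V/2$.

\emph{The cancellation.} The expression $e^{-\tau}H(H-2\dot H)$ is a total derivative:
\begin{equation}
\int_0^Le^{-\tau}H(H-2\dot H)\,d\tau=H(0)^2-e^{-L}H(L)^2 .
\label{total}
\end{equation}
By Eq.~(\ref{Hdot}), $\|\dot H\|<\infty$. Write $h_L^2=\int_0^Le^{-\tau}H^2d\tau$. Equation~(\ref{total}) gives $h_L^2\le H(0)^2+2h_L\|\dot H\|$, so $\|H\|<\infty$. Then $\|J\|<\infty$ by Eq.~(\ref{two}). The left side of Eq.~(\ref{total}) now converges as $L\to\infty$. Hence $e^{-L}H(L)^2$ has a limit, which is zero because this function is integrable. We conclude that
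\begin{equation}
(H,H-2\dot H)=\frac{V^2}{4}.
\label{key}
\end{equation}
Using the first relation in Eq.~(\ref{two}), then the second, and then Eq.~(\ref{key}), we find
\begin{align}
(U_0,G)&=(U_0,J)+\frac{m-1}{2}\|U_0\|^2+(U_0,H)\nonumber\\
&=(U_0,J)+\frac{m-1}{2}\|U_0\|^2+\frac{2}{m+1}\Bigl[(J,H)+\frac{V^2}{4}\Bigr].
\end{align}
Substitute this into Eqs.~(\ref{cov}) and (\ref{num}). The coefficient of $V^2$ is
\[
\frac1{2m(m+1)}-\frac1{4m^2}=\frac{m-1}{4m^2(m+1)},
\]
and Eq.~(\ref{main}) follows.

\section{Dependence on the shape of the kernel}\label{shape}

We now prove (B). The tools are standard ones: monotone coupling, the Feynman--Kac representation, and Doob's transform.

Let $Z_\tau$ be a nonexplosive birth chain on the states $0\le x<K$ with rates $c_x$, where $c_{K-1}=0$ if $K$ is finite. For a sequence $h_x$ put
\begin{equation}
w_x(\tau)=\E_x\exp\int_0^\tau h_{Z_u}\,du .
\label{w}
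\end{equation}
\emph{If $h$ is nondecreasing, then $w_{x+1}(\tau)\ge w_x(\tau)$. The inequality is strict if $h_{x+1}>h_x$, $\tau>0$, and both sides are finite. For nonincreasing $h$ the inequalities are reversed.}

To see this, start two copies of $Z$ at $x$ and $x+1$. Run them independently until they meet, and together afterwards. Their order is preserved, which gives the weak inequality. With positive probability neither jumps before time $\tau$, which gives the strict one. We apply this comparison twice.

\emph{From $f$ to $g$.} Take $c_x=f_{x+1}$ and $h_x=f_{x+1}-f_x$. The chain is nonexplosive by Eq.~(\ref{nonexp}). In the integral $\int_0^\infty e^{-\tau}w_x\,d\tau$, a stay of length $u$ in state $i$ has weight $e^{-(1+c_i-h_i)u}=e^{-(1+f_i)u}$. A jump out of $i$ contributes the factor $f_{i+1}$. Summing over the final state $y$ gives
\begin{equation}
\int_0^\infty e^{-\tau}w_x(\tau)\,d\tau
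=\sum_{x\le y<K}\frac{f_{x+1}\cdots f_y}{(1+f_x)\cdots(1+f_y)}
=\frac{\varphi_x}{f_x}=g_x .
\end{equation}
Thus $g$ is nondecreasing for a convex kernel, nonincreasing for a concave kernel, and constant for an affine kernel. Conversely, if $g$ is constant, then Eq.~(\ref{g}) shows that $\varphi$ is affine, and so is $f=\varphi/g$.

\emph{From $g$ to $J$.} Now take
\begin{equation}
c_x=\frac{f_x\varphi_{x+1}}{\varphi_x},
\qquad
h_x=c_x-f_x=1-\frac1{g_x},
\label{doob}
\end{equation}
where the last equality follows from Eq.~(\ref{g}). Since $c_x<1+f_x$, this chain is also nonexplosive. Consider a path from $x$ to $y<K$ that spends times $u_x,\dots,u_y$ in the successive states. Its densities under the rates $f$ and $c$ are related by
\begin{equation}
\frac{\varphi_y}{\varphi_x}\Bigl(\prod_{i=x}^{y-1}f_i\Bigr)e^{-\sum_if_iu_i}
=\Bigl(\prod_{i=x}^{y-1}c_i\Bigr)e^{-\sum_ic_iu_i}\;e^{\sum_ih_iu_i}.
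\end{equation}
Paths that reach $K$ do not contribute to $U_x$, because $\varphi_K=0$. Integrating over paths, we get $U_x=\varphi_xw_x$, where $w_x$ is now given by Eqs.~(\ref{w}) and (\ref{doob}). Therefore
\begin{equation}
J(\tau)=\frac12\sum_{x<K-1}q_x\varphi_x\varphi_{x+1}\bigl[w_{x+1}(\tau)-w_x(\tau)\bigr].
\label{Jw}
\end{equation}
For a convex kernel that is not affine, $h=1-1/g$ is nondecreasing and not constant. Every term of Eq.~(\ref{Jw}) is then nonnegative, and at least one is positive for all $\tau>0$. For a concave kernel that is not affine, the signs are reversed. For an affine kernel, $h$ is constant and every term vanishes. This proves (B).

As a check, take the linear kernel of Ref.~\cite{DFGM} with $a>1$. In our normalization it is $f_x=[x+m(1+a)]/(2+a)$. Here $g=(2+a)/(1+a)$ and $U_0=me^{\tau/(2+a)}$, so $\|U_0\|^2=m^2(2+a)/a$. The relation $V=2H(0)=g\sum_xQ_x=g(V+m^2+m)/2$ gives $V=m(m+1)(2+a)/a$. Equation~(\ref{main}) becomes
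\begin{equation}
\sigma^2r_\infty=\frac{(m-1)(2+a)\,[2(1+m)+a(1+3m)]}{4a^2},
\end{equation}
which is the numerator found in Ref.~\cite{DFGM}.

A nonlinear case can be checked directly from Eq.~(\ref{ratee}). Take $m=1$ and $K=2$, and let $p\in(0,1/2)$ be the fraction of leaves. Then $f_0=(1-p)/p$ and $f_1=p/(1-2p)$. The rate equations give $e_{11}=(1-2p)^2$ and $e_{21}=p(1-2p)^2/(1-p)$. Since $\E XY=2-e_{11}-2e_{21}$, $\E Y=1+2p$, and $\sigma^2=p(2-p)$, we obtain
\begin{equation}
r_\infty=\frac{p(1-3p)}{(1-p)(2-p)} .
\end{equation}
The second difference $f_0-2f_1$ has the sign of $1-3p$, in agreement with Eq.~(\ref{sign}).

\section{Infinite size limit for trees}\label{limit}

It remains to prove (C), so let $m=1$. Following Ref.~\cite{RTV}, we let each vertex produce children at the jump times of its own copy of the chain $X_\tau$. We start from two adjacent vertices. At the time $s_t$ when the population reaches size $t$, the resulting tree has the law of our tree of size $t$. It consists of two independent Crump--Mode--Jagers families, joined by an edge. Their reproduction is nonlattice, their Malthusian parameter is $1$, and $\mu(z)<\infty$ for some $z<1$.

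We use two published results about such a family. Let $\mathcal T_\tau$ be the tree formed by a vertex of age $\tau$ and its descendants.

(i) For a bounded function $\psi$ of finite rooted trees, the average of $\psi$ over the descendant trees of all vertices present at time $s$ converges almost surely to $\E\psi(\mathcal T_T)$ as $s\to\infty$. This is Theorem 6.3 and Sec.~7 of Ref.~\cite{Nerman}, restated as Theorem A in Ref.~\cite{RTV}.

(ii) Let $\xi=\int_0^\infty e^{-\tau}dX_\tau$. If $\E[\xi\ln^+\xi]<\infty$, then $e^{-s}$ times the population size converges almost surely to a finite limit, which is positive on survival. This is Theorem 5.4 of Ref.~\cite{Nerman} with the criterion of Ref.~\cite{Doney}. Our families always survive, since $f_0>0$.

By (i), the fraction of vertices in state $x$ converges almost surely to $p_x$. Next let $\psi$ be the number of children of the root that are in state $x$ if the root is in state $y$, and zero otherwise. This function is bounded by $y$. The $z$th child of the root is born before $T$ with probability $q_z$. On this event the remaining time is again exponential, and the child and the root evolve independently from states $0$ and $z$. Summing over $z$ gives $\E\psi(\mathcal T_T)=e_{xy}$. Thus the empirical law of the states at the ends of an edge converges almost surely to $e$. The convergence is in total variation, because $e$ is a probability distribution.

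\emph{The case $M_3<\infty$.} We must show that large degrees contribute little. Put $\chi(x)=(x+1)^3$ for $x\ge L$ and $\chi(x)=0$ otherwise. Let $S_L(s)$ be the sum of $\chi$ over the states of all vertices at time $s$. It is nondecreasing in $s$.

Let $\nu$ be the mean measure of the birth times in one family. Then $e^{-u}\nu(du)$ is the renewal measure of the probability law $e^{-u}dF_1(u)$, so its mass on unit intervals is bounded. Splitting $[0,s]$ into unit intervals and using the monotonicity of $\chi$, we get
\begin{equation}
\E S_L(s)=2\int_{[0,s]}\E\chi(X_{s-u})\,\nu(du)
\le Ce^s\sum_{n\ge0}e^{-n}\E\chi(X_{n+1})
\le C'e^s\,\E\chi(X),
\end{equation}
where $C$ and $C'$ do not depend on $L$ or $s$. Since $\xi=\int_0^\infty e^{-\tau}X_\tau\,d\tau$, Jensen's inequality gives $\E\xi^2\le\E X^2<\infty$. By (ii), $s_t-\ln t$ therefore has a finite limit almost surely. For any $A,\epsilon>0$, Markov's inequality gives
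\begin{equation}
\Pr\bigl(S_L(s_t)>\epsilon t\bigr)\le\Pr(s_t>\ln t+A)+C'e^A\,\E\chi(X)/\epsilon .
\end{equation}
Take the upper limit in $t$, then let $L\to\infty$, and then let $A\to\infty$. The right side tends to zero.

The sum of $j^2+k^2$ over the edges with $\max(j,k)>L$ is at most $2S_L(s_t)$. Hence these edges are negligible in all three averages in Eq.~(\ref{def}), in the same order of limits. On the remaining edges the averages converge, because the empirical law does. So $r(t)\to r_\infty$ in probability.

\emph{The case $M_3=\infty$.} Here all averages refer to the tree of size $t$. Fatou's lemma gives $\langle k^2\rangle_{\text{e}}\to\infty$ almost surely. Let $\eta_L(t)$ be the fraction of edge ends with degree above $L$. The Cauchy--Schwarz inequality gives
\[
\langle k\rangle_{\text{e}}\le L+\bigl[\eta_L(t)\langle k^2\rangle_{\text{e}}\bigr]^{1/2}.
\]
The limit of $\eta_L(t)$ is arbitrarily small for large $L$, so $\langle k\rangle_{\text{e}}^2/\langle k^2\rangle_{\text{e}}\to0$.

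Now root the tree, and let $v'$ be the parent of a nonroot vertex $v$. A vertex of degree $k$ is the parent of at most $k$ vertices. Therefore
\begin{equation}
\langle jk\rangle_{\text{e}}=\frac1{t-1}\sum_{v\ne\text{root}}k_vk_{v'}
\le\frac{\bigl(\sum_vk_v^2\bigr)^{1/2}\bigl(\sum_vk_v^3\bigr)^{1/2}}{t-1}
=2\bigl[\langle k\rangle_{\text{e}}\langle k^2\rangle_{\text{e}}\bigr]^{1/2}.
\end{equation}
Since $\langle k\rangle_{\text{e}}\ge1$, both terms in the numerator of Eq.~(\ref{def}) are $o(\langle k^2\rangle_{\text{e}})$, while $\sigma^2\sim\langle k^2\rangle_{\text{e}}$. Hence $r(t)\to0$ almost surely. This completes the proof of (C).

\section{Discussion and conclusions}\label{conclusions}

Equation~(\ref{num}) identifies the two effects that cancel in Ref.~\cite{DFGM}. The two ends of an edge have been growing together for the same time, which gives a positive covariance. The older end has the larger mean degree, which gives the negative term. For trees, Eq.~(\ref{key}) shows that these effects balance up to the term $(J,U_0+H)$. By Eq.~(\ref{Jw}), $J$ compares the relative growth of the attachment prospects of vertices in neighboring states. A convex kernel favors the vertex that is ahead, a concave kernel favors the one behind, and an affine kernel favors neither.

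The characterization of zero Pearson coefficient needs a hypothesis on the shape of the kernel. Take $m=1$, $K=3$, and $(f_0,f_1,f_2,f_3)\propto(3+u+2v,\,2+v,\,1,\,0)$, whose second differences are $u$ and $v$. On any small circle around the origin of the $(u,v)$ plane, $r_\infty$ is continuous. By Eq.~(\ref{sign}) it is positive in the first quadrant and negative in the third, so it vanishes at two or more points of the circle. These zeros are kernels that are neither convex nor concave, and they lie arbitrarily close to an affine one.

For $m>1$ and a concave kernel that is not affine, the two terms of Eq.~(\ref{main}) have opposite signs. We have not determined which dominates for $k^\alpha$ with $0<\alpha<1$, so for these networks the numerical conclusion of Ref.~\cite{OC} remains unproved. Kernels $k^\alpha$ with $\alpha>1$ are convex but violate condition (\ref{M}). They produce a dominant hub \cite{KR}, and Eq.~(\ref{sign}) does not apply to them.

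In summary, we have extended the formula of Ref.~\cite{DFGM} from linear kernels to all kernels satisfying condition (\ref{M}) with a finite third moment of the degree. For trees, the limiting Pearson coefficient has the sign of the curvature of the kernel whenever that curvature has one sign. In this class, a zero coefficient singles out affine attachment.

\begin{thebibliography}{99}

\bibitem{Newman} M. E. J. Newman, Assortative mixing in networks, Phys. Rev. Lett. \textbf{89}, 208701 (2002).

\bibitem{DFGM} S. N. Dorogovtsev, A. L. Ferreira, A. V. Goltsev, and J. F. F. Mendes, Zero Pearson coefficient for strongly correlated growing trees, Phys. Rev. E \textbf{81}, 031135 (2010); arXiv:0911.4285.

\bibitem{LH} N. Litvak and R. van der Hofstad, Uncovering disassortativity in large scale-free networks, Phys. Rev. E \textbf{87}, 022801 (2013); arXiv:1204.0266.

\bibitem{KR} P. L. Krapivsky and S. Redner, Organization of growing random networks, Phys. Rev. E \textbf{63}, 066123 (2001).

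\bibitem{FR} B. Fotouhi and M. G. Rabbat, Degree correlation in scale-free graphs, Eur. Phys. J. B \textbf{86}, 510 (2013); arXiv:1308.5169.

\bibitem{RTV} A. Rudas, B. T\'oth, and B. Valk\'o, Random trees and general branching processes, Random Struct. Algorithms \textbf{31}, 186 (2007); arXiv:math/0503728.

\bibitem{Kurauskas} V. Kurauskas, On local weak limit and subgraph counts for sparse random graphs, arXiv:1504.08103.

\bibitem{OC} R. N. Onody and P. A. de Castro, Nonlinear Barab\'asi--Albert network, Physica A \textbf{336}, 491 (2004); arXiv:cond-mat/0402315.

\bibitem{Nerman} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, Z. Wahrsch. Verw. Gebiete \textbf{57}, 365 (1981).

\bibitem{Doney} R. A. Doney, A limit theorem for a class of supercritical branching processes, J. Appl. Probab. \textbf{9}, 707 (1972).

\end{thebibliography}

\end{document}
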